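\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title{Constant-Factor Fair and Efficient Assignment of Chores}
\author{Claude}
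\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{matching markets with chores}, in which $n$ chores are assigned to $n$ agents by a lottery. An envy-free and Pareto-optimal lottery always exists, but finding one is PPAD-hard. For goods, constant-factor approximations can be computed in polynomial time. For chores the corresponding question was left open by Garg, Tr\"obst and Vazirani, and the best guarantee known to us is an envy-free lottery that is Pareto-optimal up to a factor of $n$.

We give guarantees that \emph{do not depend on the size of the market}. First, for every $K>1$, one linear program yields a lottery over perfect matchings that is $K$-envy-free and $\frac{K}{K-1}$-Pareto-optimal. In particular, both factors can be $2$.

Our main result achieves \emph{exact} envy-freeness. For every $\delta\in(0,1]$, we compute in polynomial time an envy-free lottery that is $\mathcal{O}(\delta^{-2}\log(2/\delta))$-Pareto-optimal and gives each agent at most $1+\delta$ chores in expectation. The result extends to any system of packing constraints shared by the agents. Its proof adapts the \emph{gauge-dual potential} that Chaudhury, Kroer, Mehta and Nan used to analyze t\^atonnement for chores. We build the capacity constraint into the gauge, and show that the stationary points of the resulting nonconvex potential can be made envy-free by using the equal split as money. Whether a constant factor is attainable with exact envy-freeness and $\delta=0$ remains open.
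\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{random assignment problem} is one of the basic models of allocation without money. There are $n$ agents and $n$ items, and a mechanism chooses a lottery over perfect matchings. Hylland and Zeckhauser~\cite{HZ79} showed that a competitive equilibrium in probability shares gives a lottery that is \emph{envy-free} (EF) and \emph{Pareto-optimal} (PO). Computing such an equilibrium is PPAD-hard~\cite{CCPY22}, and so is computing any EF and PO lottery~\cite{TV24}.

When the items are goods, approximation removes this obstacle. The lottery that maximizes the product of utilities is PO and $2$-EF~\cite{TV24}. An exactly EF lottery that is $e^{1/e}$-PO can also be found in polynomial time~\cite{GTV25b}.

Many assignment problems concern \emph{chores}, such as night shifts, teaching duties and papers to review. Garg, Tr\"obst and Vazirani~\cite{GTV25a} introduced matching markets with chores. They observed that the product-based mechanisms lose their guarantees there, and left open how to find approximately fair and efficient lotteries in polynomial time. Garg, Tao and V\'egh~\cite{GTV25b} then proved that the probabilistic serial mechanism, which is EF, is $n$-PO for chores, and that this factor is asymptotically tight for that mechanism.

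\begin{center}
\emph{Can chores be assigned in polynomial time with fairness and efficiency guarantees\\ that are independent of the number of agents?}
\end{center}

\paragraph{Difficulty with chores: \emph{capacities break the product rule}.}
If agents may take unlimited amounts of work, then the KKT points of the product of disutilities at which all disutilities are positive are competitive equilibria~\cite{BMSY17}, and hence are EF. Once capacities are imposed, such a point can have unbounded envy.

\begin{example}
Two agents have disutilities $(\zeta,1)$ and $(1,3)$ for two chores, where $\zeta>0$ is small. Give chore $2$ to agent $1$ and chore $1$ to agent $2$, so that both have disutility $1$. The other matching has total disutility $3+\zeta>2$. Our matching therefore minimizes the linearization of the product of disutilities over all lotteries, and is a KKT point. Yet agent $1$ envies agent $2$ by a factor of $1/\zeta$.
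\end{example}

\paragraph{Constant factors for perfect matchings.}
Our first result answers the question when both fairness and efficiency may be approximate. Its proof is short: we mix an egalitarian lottery with the right amount of the uniform one.

\begin{theorem*}[Informal]
For every $K>1$, a lottery over perfect matchings that is $K$-EF and $\frac{K}{K-1}$-PO can be computed in polynomial time.
\end{theorem*}

\paragraph{Exact envy-freeness.}
The efficiency factor above diverges as $K\to1$, and this is not an artifact of the analysis. In some markets every EF lottery is worse than the egalitarian benchmark by a factor of $\Omega(n)$ (Proposition~\ref{prop:chain}). Our main result removes envy entirely and keeps a constant efficiency factor, at the price of an arbitrarily small slack in the capacities.

\begin{theorem*}[Informal]
For every $\delta\in(0,1]$, one can compute in polynomial time an EF lottery that assigns every chore, gives each agent at most $1+\delta$ chores in expectation, and is $\mathcal{O}(\delta^{-2}\log(2/\delta))$-PO with respect to lotteries over perfect matchings.
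\end{theorem*}

The slack can be placed on the chores instead. Then nobody ever receives two chores, and each chore is left unassigned with the same probability, which is less than $\delta$ (Corollary~\ref{cor:lottery}). Both theorems hold for general packing constraints, such as a cap on the number of reviews together with a cap on the number of pages.

\begin{center}
\begin{tabular}{lccc}
\hline
 & Envy & Efficiency & Load\\
\hline
Probabilistic serial~\cite{GTV25b} & $1$ & $n$ & $1$\\
Theorem~\ref{thm:mix} & $K$ & $K/(K-1)$ & $1$\\
Theorem~\ref{thm:main} & $1$ & $\mathcal{O}(\delta^{-2}\log(2/\delta))$ & $1+\delta$\\
\hline
\end{tabular}
\end{center}

\paragraph{Remark on what remains open.}
Each of our theorems relaxes efficiency and one further requirement. If envy-freeness and capacities must both be exact, we do not improve on the factor $n$.

\subsection{Technical Highlights}

The main theorem builds on an idea of Chaudhury, Kroer, Mehta and Nan~\cite{CKMN25}, who study Fisher markets with convex, $1$-homogeneous disutilities $d_i$. They show that equilibrium prices $\bq$ are the stationary points of $\sum_i B_i\log d_i^\circ(\bq)$ on the price simplex, where $B_i$ is an earning requirement and $d_i^\circ$ is the \emph{gauge dual} of $d_i$. Price adjustment is unstable in the direction that rescales all prices. Fixing the total price removes that direction, and a first-order method then converges although the potential is nonconvex.

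\subsubsection{A Gauge that Charges for Load}

A capacity constraint is not homogeneous, so it does not fit this framework directly. We replace it with a charge. Let $N(\bx)$ denote the load of a bundle $\bx$. Each agent has a \emph{wage level} $t_i$, and asks the payment
\[
G_i(\bx)=\theta\,t_i^{1+p}\,d_i(\bx)+t_i\,N(\bx)
\]
for the bundle $\bx$. Here $p>0$ is a small exponent and $\theta$ is a common scale. Our potential $g$ is the least total payment for which all chores get done.

Because $p>0$, the charge for disutility grows faster than the charge for load. As a result, highly paid agents end up with low disutility, which later keeps their envy small.

\subsubsection{Relative Ascent}

The derivative of $g$ in $t_i$ is a \emph{marginal burden} $\varphi_i$, equal to the load of agent $i$ plus a multiple of her disutility. As in~\cite{CKMN25}, we remove the unstable scaling direction, here by fixing $\sum_i t_i=1$. Only the \emph{relative} burdens then matter. We raise the wage levels of the more burdened agents, and decrease $\theta$ to hold $g$ near a value $c$ slightly above $1$.

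At a stationary point, all agents whose wage level is not negligible have the same burden $\kappa$, and the others have no more. Since $g$ is nearly $1$-homogeneous in the wage levels, $\kappa$ is close to $c$, which bounds the loads. The margin $c-1$ gives a lower bound on the weighted disutility of every feasible allocation, which certifies efficiency.

\subsubsection{The Equal Split as Money}

A stationary point is not yet EF. However, after normalization the equal split costs every agent exactly $1$, so it can serve as money. We add to the bundle of agent $i$ enough of it to raise her disutility to $\kappa/(p\,\theta t_i^{p})$. The stationarity condition turns out to be exactly the condition under which each agent then prefers her own bundle (Lemma~\ref{lem:envy}). The weighted cost of this money is $\mathcal{O}(1/p)$, whatever the number of agents.

\subsection{Related Work}

\textbf{Random assignment.} The probabilistic serial mechanism is due to Bogomolnaia and Moulin~\cite{BM01}. Our notions of approximation follow~\cite{TV24,GTV25a,GTV25b}, which are the closest earlier works. Small violations of capacities have been used to obtain fair and efficient lotteries in other settings, for example under complementarities~\cite{NPV16}.

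\medskip
\noindent\textbf{Chores without capacities.} Approximate equilibria of linear Fisher markets with chores can be computed in polynomial time~\cite{BCM22,CKMN24}, whereas exact equilibria are CLS-complete~\cite{LMT26,KMN26}. The constraint on the total price appears in~\cite{CKMN24}, and its gauge-dual form in~\cite{CKMN25}. Murhekar~\cite{Mur26} gives an approximation scheme for equilibria in which the \emph{chores} have earning limits. These algorithms do not treat capacity constraints on the agents. Our ascent method linearizes the convex part of the potential and solves a linear program, in the manner of~\cite{PL97,CKMN24}.

\medskip
\noindent\textbf{Egalitarian allocations and money.} The benchmark in Theorem~\ref{thm:mix} is in the spirit of the Kalai--Smorodinsky solution~\cite{KS75} and of egalitarian equivalence~\cite{PS78}. Eliminating envy by a minimum-cost matching and longest-path payments is standard~\cite{Ara95,HS19}; we use it only to correct a small numerical error. Sacrificing resources in place of payments also underlies the partial allocation mechanism for goods~\cite{CGG13}.

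\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\one$ for the all-ones vector. All input numbers are rational.

\subsection{Chores Markets with Capacities}

There are $n$ agents and $m$ divisible chores, each with unit supply. Agent $i$ has the linear disutility $d_i(\bx)=\sum_j d_{ij}x_j$ for a bundle $\bx\in\RR^m_+$, where every $d_{ij}$ is positive. The \emph{load} of a bundle is
\[
N(\bx)=\max_{h}\ \inp{\mathbf{A}_h}{\bx},
\]
for a given finite list of vectors $\mathbf{A}_h\in\RR^m_+$. The function $N$ is monotone, subadditive and $1$-homogeneous.

An \emph{allocation} $\bx=(\bx_1,\dots,\bx_n)$ consists of nonnegative bundles with $\sum_i\bx_i=\one$. It is \emph{feasible} if $N(\bx_i)\le1$ for all $i$. A \emph{matching market} is the case $m=n$ and $N(\bx)=\sum_jx_j$. Its feasible allocations are the doubly stochastic matrices, that is, the lotteries over perfect matchings.

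Let $\bu=\one/n$ be the \emph{equal split}. We assume that a feasible allocation exists, which by convexity is equivalent to $N(\bu)\le1$. Rescaling an agent's disutility does not affect the notions below, so we normalize
\[
d_i(\bu)=1\qquad\text{for all } i\in[n].
\]
After this normalization, let $\mu=\min_{i,j}d_{ij}>0$.

\subsection{Fairness and Efficiency}

\begin{definition}
An allocation $\bx$ is \emph{$K$-EF} if $d_i(\bx_i)\le K\,d_i(\bx_k)$ for all $i,k$, and \emph{EF} if this holds with $K=1$. It is \emph{$\gamma$-PO} if no feasible allocation $\by$ satisfies $d_i(\by_i)\le d_i(\bx_i)/\gamma$ for all $i$, with at least one inequality strict.
\end{definition}

We certify efficiency by weights. Suppose that $\beta_1,\dots,\beta_n>0$ satisfy
\begin{equation}\label{eq:cert}
\sum_i\beta_i d_i(\bx_i)\le\gamma\sum_i\beta_i d_i(\by_i)\qquad\text{for all feasible }\by .
\end{equation}
Then $\bx$ is $\gamma$-PO, since an allocation $\by$ as in the definition would violate~\eqref{eq:cert}.

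\section{Approximate Envy-Freeness under Exact Capacities}

The \emph{egalitarian value} of the market is
\[
\lambda^*=\min_{\by\text{ feasible}}\ \max_{i}\ d_i(\by_i)>0 .
\]
It can be computed, together with a minimizer, by linear programming.

\begin{theorem}\label{thm:mix}
For every rational $K>1$, a feasible allocation that is $K$-EF and $\frac{K}{K-1}$-PO can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $\by$ attain $\lambda^*$, let $s=\lambda^*/(K-1)$, and put $\bx_i=(\by_i+s\bu)/(1+s)$. This is a convex combination of two feasible allocations, so it is feasible. For all $i,k$,
\[
d_i(\bx_i)\le\frac{\lambda^*+s}{1+s}=\frac{Ks}{1+s}\le K\,d_i(\bx_k).
\]
Thus $\bx$ is $K$-EF. The same bound gives $d_i(\bx_i)<Ks=\frac{K}{K-1}\lambda^*$ for every $i$. In any feasible allocation some agent has disutility at least $\lambda^*$, so that agent does not improve by the factor $\frac{K}{K-1}$.
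\end{proof}

This proof bounds every disutility by a multiple of $\lambda^*$. No such bound is possible for EF allocations, because the cost of removing envy can accumulate along a chain of agents. We prove the following in Appendix~\ref{app:chain}.

\begin{proposition}\label{prop:chain}
For every even $n\ge4$, there is a matching market in which every feasible EF allocation gives some agent disutility at least $\frac{n-2}{8}\lambda^*$.
\end{proposition}

\section{Relative Ascent on a Gauge Potential}\label{sec:ascent}

Fix a rational $\delta\in(0,1]$. We use the parameters
\[
a=\frac{\delta}{4},\qquad c=1+a,\qquad r=\Big\lceil\frac1a\Big\rceil\Big\lceil\log_2\frac1a\Big\rceil,\qquad p=\frac1r,\qquad \eps=\frac{a^3}{100\,n^3}.
\]
Since $a\le1/4$, they satisfy
\begin{equation}\label{eq:params}
8\le r\le\frac2a\log_2\frac1a,\qquad p\le\frac a2,\qquad a^{-p}\le2^a\le1+a,\qquad \eps\le\frac{a}{100}.
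\end{equation}

\subsection{The Potential}

For wage levels $\bt\in\RR^n_{++}$ and a scale $\theta>0$, define
\[
G_i(\bx)=\theta\,t_i^{1+p}d_i(\bx)+t_iN(\bx),\qquad
g(\bt,\theta)=\min_{\bz}\ \sum_{i=1}^nG_i(\bz_i).
\]
The minimum is over \emph{all} allocations, feasible or not. The function $g$ is nondecreasing in $\theta$ and in each $t_i$. We maximize it over the simplex
\[
T=\Big\{\bt\in\RR^n \;\Big|\; \sum_it_i=1,\ \ t_i\ge \frac an\ \text{ for all } i\Big\}.
\]

\begin{remark}
The proofs do not use this remark, which explains the connection with~\cite{CKMN25}. The gauge dual of $G_i$ is $G_i^\circ(\bq)=\max\{\inp{\bq}{\bx}\mid\bx\ge0,\ G_i(\bx)\le1\}$. By linear programming duality,
\[
g(\bt,\theta)=\max\Big\{\sum_jq_j\;\Big|\;\bq\ge0,\ \ G_i^\circ(\bq)\le1\text{ for all }i\Big\}.
\]
If $N\equiv0$, the constraints read $\theta t_i^{1+p}\ge d_i^\circ(\bq)$. Maximizing $g$ subject to $\sum_it_i=1$ then amounts to minimizing $\sum_id_i^\circ(\bq)^{1/(1+p)}$ on the price simplex. Up to an affine normalization, the potential of~\cite{CKMN25} with equal earning requirements is the limit $p\to\infty$. We work with small $p$, where $g$ is nearly homogeneous in $\bt$.
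\end{remark}

\subsection{Convergence of Relative Ascent}

To keep all numbers rational, we round wage levels to $r$-th powers. Let $\Delta=\eps a/(2rn)$. For $\tau\in[a/n,1]$, let $\operatorname{up}(\tau)$ be the least number of the form $(j\Delta)^r$, with $j$ a positive integer, that is at least $\tau$. It is found by binary search, and $\operatorname{up}(\tau)^p=j\Delta$ is rational. Since $\tau^{1/r}\ge a/n$,
\[
\tau\le\operatorname{up}(\tau)\le\Big(1+\frac{\eps}{2r}\Big)^r\tau\le(1+\eps)\tau .
\]
We apply $\operatorname{up}$ to vectors coordinatewise.

Given the current $(\bt,\theta)$, replace each $t_i^{1+p}$ by its tangent line to obtain
\[
L(\bt',\bz)=\sum_i\Big[\theta\,t_i^{p}\big((1+p)t'_i-p\,t_i\big)\,d_i(\bz_i)+t_i'\,N(\bz_i)\Big].
\]
This function is affine in $\bt'\in T$, and convex and piecewise linear in the allocation $\bz$. A saddle point is obtained from the linear program that minimizes $v$ subject to $L(\bt',\bz)\le v$ at the $n$ vertices $\bt'$ of $T$. The optimal dual multipliers give the maximizing point of $T$.

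\medskip
\noindent\textbf{Relative ascent.} Start with $\bar\bt=\one/n$ and $\theta=2n^2/\mu$, and repeat the following round.
\begin{enumerate}[itemsep=0pt]
\item Set $\bt=\operatorname{up}(\bar\bt)$.
\item Compute a saddle point $(\bt^*,\bz)$ of $\max_{\bt'\in T}\min_{\bz}L(\bt',\bz)$, and its value $v$.
\item If $v\le c(1+\eps)$, return $(\bt,\theta,\bz)$. Otherwise set $\bar\bt\leftarrow\bt^*$ and $\theta\leftarrow\theta/(1+\eps)$.
\end{enumerate}

In every round $\bar\bt\in T$, and therefore
\begin{equation}\label{eq:trange}
\frac an\le\bar t_i\le t_i\le(1+\eps)\bar t_i,\qquad \sum_it_i\le1+\eps .
\end{equation}

\begin{lemma}[Convergence]\label{lem:conv}
After Step 1 of every round, $g(\bt,\theta)\ge c$. Relative ascent stops after $\mathcal{O}\big(\eps^{-1}\log\frac{n}{a\mu}\big)$ rounds, and runs in time polynomial in the input length and $1/\delta$.
\end{lemma}

\begin{proof}
In the first round $t_i^{1+p}\ge n^{-2}$, and every allocation has $\sum_id_i(\bz_i)\ge\mu$. Hence $g\ge2\ge c$.

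Suppose that a round does not stop. The convex function $\tau\mapsto\tau^{1+p}$ lies above its tangent lines, so
\[
g(\bt^*,\theta)\ge\min_{\bz'}L(\bt^*,\bz')=v>c(1+\eps).
\]
Rounding up does not decrease $g$, and dividing $\theta$ by $1+\eps$ decreases it by a factor of at most $1+\eps$. So the invariant holds in the next round.

Now evaluate the minimum defining $g$ at the equal split. By~\eqref{eq:trange},
\[
1+a\le g(\bt,\theta)\le\theta\sum_it_i^{1+p}+\sum_it_i\le\theta(1+\eps)^2+1+\eps .
\]
Thus $\theta\ge a/2$ in every round, which bounds the number of rounds. The wage levels lie on a fixed grid, and $\theta$ is its initial value divided by a polynomially bounded power of $1+\eps$. Hence all the linear programs have polynomial size.
\end{proof}

\subsection{Stationarity of the Output}

From now on, $(\bt,\theta,\bz)$ is the output of relative ascent and $\bar\bt$ is the point from which $\bt$ was rounded. Define
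\begin{gather*}
\beta_i=\theta t_i^{1+p},\qquad \eta_i=\frac{t_i}{\beta_i}=\frac{1}{\theta t_i^p},\qquad D_i=d_i(\bz_i),\qquad \ell_i=N(\bz_i),\\
\varphi_i=\ell_i+(1+p)\frac{D_i}{\eta_i},\qquad \kappa=\max_i\varphi_i .
\end{gather*}
All these numbers are rational. The weights $\beta_i$ will certify efficiency, and $\eta_i$ is the scale of the final disutility of agent $i$.

\begin{lemma}[Stationarity]\label{lem:stat}
The following hold.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item $G_i(\bz_k)\ge G_k(\bz_k)-5\eps$ for all $i,k$.
\item $1\le\kappa\le1+\delta$.
\item $(t_k-a/n)(\kappa-\varphi_k)\le4\eps$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\sum_i\beta_iD_i$ and $S=\sum_iG_i(\bz_i)$. Then $W\le S$, and $S\ge c$ by Lemma~\ref{lem:conv}. Expanding the definitions and using the stopping rule gives
\begin{equation}\label{eq:stop}
S=\sum_it_i\varphi_i-pW,\qquad\qquad
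L(\bt',\bz)=\sum_it_i'\varphi_i-pW\le c(1+\eps)\quad\text{for all }\bt'\in T .
\end{equation}
By~\eqref{eq:trange}, $\bar t_i\ge(1-\eps)t_i$, and so $(1+p)\bar t_i-pt_i\ge(1-2\eps)t_i$. Hence $L(\bar\bt,\bz)\ge(1-2\eps)S$, and
\begin{equation}\label{eq:S}
S\le\frac{c(1+\eps)}{1-2\eps}\le c(1+4\eps)\le c+5\eps .
\end{equation}

(a) Let $i\ne k$, and move the whole bundle $\bz_k$ to agent $i$. Since $G_i$ is subadditive, the new allocation has total payment at most $S-G_k(\bz_k)+G_i(\bz_k)$. This payment is at least $g(\bt,\theta)\ge c\ge S-5\eps$, which proves the claim.

(b) Apply~\eqref{eq:stop} at the vertex of $T$ that puts the extra mass $1-a$ on an agent with $\varphi_i=\kappa$. We obtain
\begin{equation}\label{eq:vertex}
\frac an\sum_i\varphi_i+(1-a)\kappa\le c(1+\eps)+pW .
\end{equation}
Using $W\le S$, \eqref{eq:S} and~\eqref{eq:params},
\[
\kappa\le\frac{(1+a)(1+a/2)}{1-a}\,(1+4\eps)\le\Big(1+\frac72a\Big)(1+4\eps)\le1+4a=1+\delta .
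\]
For the lower bound, $c\le S\le\sum_it_i\varphi_i\le(1+\eps)\kappa$ and $\eps\le a$.

(c) By~\eqref{eq:trange}, \eqref{eq:stop} and~\eqref{eq:vertex},
\begin{align*}
\sum_k\Big(t_k-\frac an\Big)(\kappa-\varphi_k)
&\le(1-a+\eps)\kappa+\frac an\sum_k\varphi_k-(S+pW)\\
&\le\eps\kappa+c(1+\eps)-S\ \le\ (\kappa+c)\eps\ \le\ 4\eps .
\end{align*}
Every term of the sum is nonnegative, so each is at most $4\eps$.
\end{proof}

\section{Exact Envy-Freeness}

We now turn the stationary point into an EF allocation. We first add multiples of the equal split so that almost no envy is left, and then remove the rest.

\subsection{The Equal Split as Money}

For each agent $k$, define a \emph{surcharge} and a surcharged bundle by
\[
s_k=\frac{\kappa}{p}\,\eta_k-D_k,\qquad \bb_k=\bz_k+s_k\bu .
\]
Since $\varphi_k\le\kappa$, we have $D_k\le\kappa\eta_k/(1+p)$. Recalling that $r=1/p$,
\begin{equation}\label{eq:s}
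\frac{\kappa r}{1+p}\,\eta_k\le s_k\le\kappa r\,\eta_k,\qquad d_k(\bb_k)=\kappa r\,\eta_k .
\end{equation}
Let $\eta_{\min}=\min_i\eta_i$ and $\xi=a\,\eta_{\min}/(5n)$.

\begin{lemma}[Envy]\label{lem:envy}
For all $i,k$, we have $d_i(\bb_i)\le d_i(\bb_k)+\xi$.
\end{lemma}

\begin{proof}
Let $\lambda=t_k/t_i$ and $\omega=D_k/\eta_k$. Then
\[
G_k(\bz_k)=t_k(\omega+\ell_k),\qquad G_i(\bz_k)=t_i\Big(\frac{d_i(\bz_k)}{\eta_i}+\ell_k\Big),
\]
so Lemma~\ref{lem:stat}(a) gives
\[
\frac{d_i(\bz_k)}{\eta_i}\ge\lambda(\omega+\ell_k)-\ell_k-\frac{5\eps}{t_i}.
\]
Next, $\eta_k=\lambda^{-p}\eta_i$ and $\omega\le\kappa/p$. By convexity of $\lambda\mapsto\lambda^{-p}$,
\[
\frac{s_k}{\eta_i}=\lambda^{-p}\Big(\frac\kappa p-\omega\Big)\ge\big(1-p(\lambda-1)\big)\Big(\frac\kappa p-\omega\Big).
\]
Add the two inequalities, and use $d_i(\bu)=1$ and $\varphi_k=\ell_k+(1+p)\omega$. The result is
\[
\frac{d_i(\bb_k)}{\eta_i}\ge\frac\kappa p-(\lambda-1)(\kappa-\varphi_k)-\frac{5\eps}{t_i}.
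\]
Because $t_i\ge a/n$ and $\kappa\ge\varphi_k$, Lemma~\ref{lem:stat}(c) yields
\[
(\lambda-1)(\kappa-\varphi_k)=\frac{(t_k-t_i)(\kappa-\varphi_k)}{t_i}\le\frac{4\eps}{t_i}.
\]
Therefore $d_i(\bb_k)\ge d_i(\bb_i)-9\eps\eta_i/t_i$. Finally, \eqref{eq:trange} gives $1/t_i\le n/a$ and $\eta_i\le(2n/a)^p\eta_{\min}\le(2n/a)\eta_{\min}$. Hence
\[
\frac{9\eps\eta_i}{t_i}\le\frac{18\,\eps n^2}{a^2}\,\eta_{\min}=\frac{18\,a}{100\,n}\,\eta_{\min}\le\xi .\qedhere
\]
\end{proof}

The remaining envy is removed by the standard longest-path argument~\cite{Ara95,HS19}. Appendix~\ref{app:repair} proves the quantitative form that we need.

\begin{lemma}[Repair]\label{lem:repair}
Let $(C_{ik})$ be a rational $n\times n$ matrix with $C_{ii}\le C_{ik}+\xi$ for all $i,k$. In polynomial time one can find a permutation $\sigma$ of $[n]$ and numbers $w_1,\dots,w_n\in[0,n\xi]$ such that
\[
C_{i\sigma(i)}+w_{\sigma(i)}\le C_{ik}+w_k\qquad\text{for all } i,k .
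\]
\end{lemma}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Given a chores market with capacities and a rational $\delta\in(0,1]$, one can compute, in time polynomial in the input length and $1/\delta$, an allocation $\bx$ such that
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $\bx$ is EF;
\item $N(\bx_i)\le1+\delta$ for every agent $i$;
\item $\bx$ is $\gamma$-PO, where $\gamma=96\,\delta^{-2}\log_2(4/\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run relative ascent, and apply Lemma~\ref{lem:repair} to $C_{ik}=d_i(\bb_k)$, as Lemma~\ref{lem:envy} permits. Put
\[
\bar s=\frac1n\sum_k(s_k+w_k),\qquad \bx_i=\frac{\bb_{\sigma(i)}+w_{\sigma(i)}\bu}{1+\bar s}.
\]
The numerators sum to $\sum_k\bz_k+n\bar s\,\bu=(1+\bar s)\one$, so $\bx$ is an allocation. The running time follows from Lemmas~\ref{lem:conv} and~\ref{lem:repair}.

\medskip
\noindent\emph{Envy-freeness.} Since $d_i(\bu)=1$, we have $d_i(\bb_k+w_k\bu)=C_{ik}+w_k$. So (i) is the conclusion of Lemma~\ref{lem:repair}.

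\medskip
\noindent\emph{Load.} Let $s_{\max}=\max_k(s_k+w_k)$. As $\ell_k\le\kappa$ and $N(\bu)\le1$,
\[
N(\bx_i)\le\frac{\kappa+s_{\max}}{1+\bar s}\le\max\Big\{\kappa,\ \frac{s_{\max}}{\bar s}\Big\}.
\]
By Lemma~\ref{lem:stat}(b), it suffices to bound $s_{\max}/\bar s$. We have $w_k\le a\eta_k/5$ and $\kappa r\ge1$. Also $\eta_k\le(n/a)^p/\theta\le(1+a)n^p/\theta$, by~\eqref{eq:trange} and~\eqref{eq:params}. With~\eqref{eq:s}, these give
\[
s_{\max}\le\kappa r\Big(1+\frac a5\Big)(1+a)\,\frac{n^p}{\theta}.
\]
In the other direction, \eqref{eq:s} and Jensen's inequality for $\tau\mapsto\tau^{-p}$ give
\[
\bar s\ge\frac{\kappa r}{(1+p)\theta}\cdot\frac1n\sum_kt_k^{-p}
\ge\frac{\kappa r}{(1+p)\theta}\Big(\frac{1+\eps}{n}\Big)^{-p}
\ge\frac{\kappa r}{(1+p)(1+\eps)}\cdot\frac{n^p}{\theta}.
\]
Hence $s_{\max}/\bar s\le(1+a/5)(1+a)(1+a/2)(1+\eps)\le1+2a\le1+\delta$, which proves (ii).

\medskip
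\noindent\emph{Efficiency.} Take $k=i$ in Lemma~\ref{lem:repair}. By~\eqref{eq:s} and $\kappa\le2$,
\[
d_i(\bx_i)\le d_i(\bb_i)+w_i\le\Big(2r+\frac a5\Big)\eta_i .
\]
Since $\beta_i\eta_i=t_i$, it follows that
\[
\sum_i\beta_id_i(\bx_i)\le\Big(2r+\frac a5\Big)(1+\eps).
\]
For any feasible allocation $\by$, Lemma~\ref{lem:conv} gives
\[
\sum_i\beta_id_i(\by_i)\ge g(\bt,\theta)-\sum_it_iN(\by_i)\ge c-(1+\eps)=a-\eps .
\]
By~\eqref{eq:params}, the ratio of these two bounds is at most $3r/a\le6a^{-2}\log_2(1/a)=\gamma$. Thus~\eqref{eq:cert} holds, and (iii) follows.
\end{proof}

\subsection{Consequences for Matching Markets}

\begin{corollary}\label{cor:lottery}
In a matching market, each of the following can be computed in time polynomial in the input length and $1/\delta$.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item An EF lottery that always assigns every chore, never gives an agent more than two chores, and gives each agent two chores with probability at most $\delta$.
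\item An EF lottery that never gives an agent more than one chore, and assigns each chore with probability exactly $1/(1+\delta)$.
\end{enumerate}
In both cases, no lottery over perfect matchings reduces the expected disutility of every agent by a factor greater than $96\,\delta^{-2}\log_2(4/\delta)$.
\end{corollary}

\begin{proof}
Let $\bx$ be the allocation from Theorem~\ref{thm:main}.

For (a), consider the nonnegative matrices whose column sums are $1$ and whose $i$-th row sum lies between $\lfloor N(\bx_i)\rfloor$ and $\lceil N(\bx_i)\rceil$. They form a bipartite flow polytope, which is integral and contains $\bx$. So $\bx$ can be written in polynomial time as a convex combination of integral points. An agent with $N(\bx_i)\le1$ never receives two chores. Any other agent receives one or two, and receives two with probability $N(\bx_i)-1\le\delta$.

For (b), the matrix $\bx/(1+\delta)$ has row and column sums at most $1$, so it decomposes in the same way into partial matchings. Scaling all bundles by a common factor below $1$ preserves envy-freeness and only lowers disutilities.
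\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:chain}}\label{app:chain}

Write $n=2k$ and $\zeta=1/(8k^2)$. We describe the disutilities before normalization. An agent $i\le k$ has
\[
d_{ij}=\begin{cases}\zeta/4 & j<i,\\ \zeta & j=i,\\ 1 & j>i.\end{cases}
\]
An agent $i>k$ has disutility $1$ for the chores $j\le k$ and $\zeta$ for the others. Then $d_i(\bu)\in[1/2,1]$ for all $i$. The identity matching gives everyone disutility $\zeta$, so $\lambda^*\le2\zeta$.

Let $\bx$ be feasible and EF. For $i\le k$, put $H_i=\sum_{j>i}x_{ij}$, and note that $H_i\le d_i(\bx_i)$. We claim that $H_i\ge(k-1)\zeta/2$ for some $i\le k$. This suffices, because normalization does not decrease disutilities here and $(k-1)\zeta/2\ge\frac{n-2}{8}\lambda^*$.

We may assume that $H_i\le k\zeta$ for all $i\le k$, since otherwise the claim holds. Fix $i\le k$. The agents before $i$ together hold at most $k^2\zeta$ of chore $i$. The agents $1,\dots,i$ hold at least $i-k^2\zeta$ units of the chores $1,\dots,i$, so the agents after $i$ together hold at most $k^2\zeta$ of chore $i$. Hence $x_{ii}\ge1-2k^2\zeta=3/4$.

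For $2\le i\le k$, agent $i$ does not envy agent $i-1$, so
\[
H_i+\tfrac34\zeta\le d_i(\bx_i)\le d_i(\bx_{i-1})\le H_{i-1}+\tfrac14\zeta .
\]
Summing over $i$ gives $H_1\ge(k-1)\zeta/2$. \qed

\subsection{Proof of Lemma~\ref{lem:repair}}\label{app:repair}

Let $\sigma$ minimize $\sum_iC_{i\sigma(i)}$. Form a directed graph on $[n]$ with an arc from $\sigma(i)$ to $k$ of length $C_{i\sigma(i)}-C_{ik}$, for all $i$ and $k$. A cycle of positive length would give a cheaper permutation, so there is none.

Let $w_k$ be the greatest length of a path ending at $k$, where the empty path is allowed. Then $w_k\ge0$ and
\[
w_k\ge w_{\sigma(i)}+C_{i\sigma(i)}-C_{ik}\qquad\text{for all } i,k,
\]
which is the required inequality. Both $\sigma$ and the $w_k$ are computable in polynomial time.

It remains to bound $w_k$. Put $e_i=C_{i\sigma(i)}-C_{ii}+\xi$. By the hypothesis, $e_i\ge0$, and every arc leaving $\sigma(i)$ has length at most $e_i$. By the choice of $\sigma$, we have $\sum_ie_i\le n\xi$. A longest path may be taken to be simple, so it leaves each vertex at most once. Thus $w_k\le n\xi$. \qed

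\end{document}
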